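\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\EEE}{{\mathscr{E}}}
\newcommand{\FFF}{{\mathscr{F}}}
\newcommand{\GGG}{{\mathscr{G}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{\mathscr{E}\mathit{nd}}}
\renewcommand{\emptyset}{\varnothing}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{case}[theorem]{}
\numberwithin{equation}{theorem}

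\title{$\QQ$-Fano threefolds with many non-Gorenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a terminal Fano threefold of Picard number one has at most
$14$ non-Gorenstein points, and that it has an anticanonical divisor as soon
as its degree is greater than $1$. Both bounds are sharp.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{terminal Fano threefold} we mean a complex projective threefold $X$
with terminal singularities and ample $-K_X$. It is a \emph{$\QQ$-Fano
threefold} if, in addition, it is $\QQ$-factorial and $\rho(X)=1$.
Let $\B(X)$ be Reid's basket of $X$, a collection of points of types
$\frac1r(1,-1,b)$, and put
\[
\sigma(X):=\sum_{\B(X)}\frac{b(r-b)}{r}.
\]
The orbifold Riemann--Roch formula \cite{Reid} and Kawamata--Viehweg vanishing give
\refstepcounter{theorem}
\begin{align}
\label{eq-RR}
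-K_X^3&=2h^0(-K_X)-6+\sigma(X),\\
\label{eq-24}
-K_X\cdot c_2&=24-\sum_{\B(X)}\Bigl(r-\frac1r\Bigr).
\end{align}
Thus a large basket can make $|-K_X|$ empty. This does happen, although few
examples are known (see \cite[\S3]{CJ}). Two basic questions arise. How many
non-Gorenstein points can a $\QQ$-Fano threefold have? From which degree on must
it have an anticanonical divisor?

Kawamata's inequality $-K_X\cdot c_2>0$ \cite{Kawamata} allows at most $15$
non-Gorenstein points. H.~Liu and J.~Liu strengthened it as follows.

\begin{theorem}[{\cite[Theorem 1.3]{LL}}]\label{th-LL}
Every $\QQ$-Fano threefold satisfies $-K_X^3<3(-K_X\cdot c_2)$.
\end{theorem}

These restrictions still admit a threefold with $15$ points of index $2$, of
degree $3/2$, and with $|-K_X|=\emptyset$. For the geography of numerical
candidates in general see \cite{BK}. We answer both questions by proving the
following inequality.

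\begin{theorem}\label{th-main}
Let $X$ be a terminal Fano threefold with $\rho(X)=1$. Then $\sigma(X)\le 7$,
that is,
\[
-K_X^3\le 2h^0(-K_X)+1 .
\]
If equality holds, then $\B(X)$ consists of $14$ points of index $2$,
$-K_X^3=1$, and $|-K_X|=\emptyset$.
\end{theorem}

Every point of the basket contributes at least $1/2$ to $\sigma(X)$, so we get:

\begin{corollary}\label{cor-main}
Let $X$ be a terminal Fano threefold with $\rho(X)=1$.
\begin{enumerate}
\item $X$ has at most $14$ non-Gorenstein points, even if they are counted as
points of the basket.
\item If $-K_X^3>1$, then $|-K_X|\neq\emptyset$.
\end{enumerate}
\end{corollary}

Both bounds are attained by the three-dimensional version of the classical
construction of Campedelli surfaces.

\begin{example}\label{example}
Let $G=(\ZZ/2)^3$ act on the coordinates $x_\chi$ of $\PP^6$ by its seven
non-trivial characters $\chi$. Let $V\subset\PP^6$ be given by three equations
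$\sum_\chi a_{i\chi}x_\chi^2=0$, where all $3\times3$ minors of $(a_{i\chi})$
are non-zero. Then $V$ is a smooth Fano threefold of degree $8$, and each of its
points has at least four non-zero coordinates. An element $g\neq1$ fixes a
coordinate $\PP^2$, which misses $V$, and a coordinate $\PP^3$, which meets $V$
in eight points. Different elements give different points. Hence $X=V/G$ is a
$\QQ$-Fano threefold of degree $1$ with $7\cdot8/4=14$ points of type
$\frac12(1,1,1)$. By \eqref{eq-RR} we have $|-K_X|=\emptyset$.
\end{example}

The method also applies to $|-2K_X|$. J.~A.~Chen and M.~Chen
\cite[Theorem 3.5]{CC} listed the $23$ baskets which are numerically possible when
$|-2K_X|=\emptyset$. One of them has degree $1/5$ and the others have degree at
most $1/6$. We exclude the first one.

\begin{theorem}\label{th-2K}
Let $X$ be a terminal Fano threefold with $\rho(X)=1$. If $-K_X^3>1/6$, then
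$|-2K_X|\neq\emptyset$.
\end{theorem}

We do not decide whether $|-2K_X|$ is always non-empty. In the case of equality in
Theorem~\ref{th-main} we determine only the numerical invariants of $X$.

The proof goes as follows. Theorem~\ref{th-LL} leaves sixteen numerical types with
$\sigma\ge7$, and fifteen of them have to be excluded. For these types the
Riemann--Roch formula shows that $\Omega^1_X(-K_X)$ or $\End\TTT_X$ has a large
Euler characteristic, so one of $H^0$ and $H^2$ is large. Classes in $H^2$ are dual
to extensions, and we bound their number by Bogomolov's inequality. This step
combines Reider's use of extensions \cite{Reider} with the Harder--Narasimhan
argument of \cite{Kawamata}. Sections of $\Omega^1_X(-K_X)$ are integrable when
$|-K_X|=\emptyset$, and we bound their number by means of the connection form which
Cerveau \cite{Cerveau} attached to a pencil of foliations. Foliations of a
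different origin were used to exclude a basket in \cite[\S3]{LL}. No computer
search is needed.

\section{Preliminaries}
\begin{case}\textbf{Notation.}
We put $A:=-K_X$ and $c:=A\cdot c_2(X)$. For a reflexive sheaf $\EEE$ and a Weil
divisor $D$, the reflexive hull of $\EEE\otimes\OOO_X(D)$ is denoted by $\EEE(D)$.
Further,
\begin{itemize}
\item[] $U$ is the smooth locus of $X$,
\item[] $\TTT$ is the tangent sheaf,
\item[] $\Omega:=\TTT^\vee$ is the sheaf of reflexive $1$-forms,
\item[] $\FFF:=\Omega(A)$.
\end{itemize}
The singularities of $X$ are isolated, so $A\cdot\ch_2(\EEE)$ can be computed on a
general member of $|mA|$ with $m$ large and divisible. We have
\begin{equation}\label{eq-ch2}
2A\cdot\ch_2(\TTT)=A^3-2c,\qquad A\cdot\ch_2(\FFF)=A^3-c .
\end{equation}
If $X$ is a $\QQ$-Fano threefold, the \emph{degree} of a sheaf (or a divisor) is
defined by $c_1(\EEE)\equiv(\deg\EEE)A$. We say that $X$ is \emph{primary} if $A$
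generates $\Cl(X)$ modulo torsion. In this case all degrees are integers.
\end{case}

\begin{case}\label{reduction}\textbf{Reduction.}
By Sano's theorem \cite{Sano1}, \cite{Sano2}, a terminal Fano threefold $X$
deforms to a terminal Fano threefold $X_t$ whose singularities are cyclic quotients
and points of type
\[
A_{1,2}/4:\qquad \{xy+z^2+u^3=0\}/\muu_4(1,1,3,2).
\]
The basket of the last point consists of one point of index $4$ and one of index $2$.
The basket, $A^3$ and the numbers $h^0(mA)=\chi(mA)$, $m\ge0$, do not change under
the deformation.

Neither does the Picard number. Indeed, near a singular point of $X$ the fiber $X_t$
is a finite quotient of a fiber of a deformation of an isolated hypersurface
singularity, and the latter fiber is homotopy equivalent to a bouquet of $3$-spheres
\cite[Ch.~5]{Looijenga}. Hence $H^2(X,\QQ)\simeq H^2(X_t,\QQ)$.
Finally, $X_t$ is $\QQ$-factorial, because the singularity $xy+z^2+u^3=0$ is
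factorial.

So \emph{from now on $X$ is a $\QQ$-Fano threefold with only cyclic quotient and
$A_{1,2}/4$ points}. If $\B(X)$ has no point of index $4$, then all singularities
of $X$ are cyclic quotients.
\end{case}

We write baskets as lists of indices, with exponents for repetitions. In this
notation $5$ always stands for $(r,b)=(5,2)$, and $7$ for $(r,b)=(7,3)$. The
Gorenstein index of $X$ is denoted by $r_X$.

\begin{lemma}\label{lemma-table}
If $\sigma(X)\ge7$, then we have one of the following cases:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|r|c|c|c|c|c|c|}
\hline
&\B(X)&h^0(A)&A^3&c&\sum r&r_XA^3\\
\hline
1^o&(2^{15})&0&3/2&3/2&30&3\\
2^o&(2^{13},3)&0&7/6&11/6&29&7\\
3^o&(2^{13},4)&0&5/4&3/4&30&5\\
4^o&(2^{12},5)&0&6/5&6/5&29&12\\
5^o&(2^{11},7)&0&17/14&9/14&29&17\\
6^o&(2^{12},3^2)&0&4/3&2/3&30&8\\
7^o&(2^{10},3^3)&0&1&1&29&6\\
8^o&(2^{9},3^2,5)&0&31/30&11/30&29&31\\
\hline
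9^o&(2^{15})&1&7/2&3/2&30&7\\
10^o&(2^{13},3)&1&19/6&11/6&29&19\\
11^o&(2^{13},3)&2&31/6&11/6&29&31\\
12^o&(2^{12},5)&1&16/5&6/5&29&32\\
13^o&(2^{14})&3&7&3&28&14\\
14^o&(2^{14})&2&5&3&28&10\\
\hline
15^o&(2^{14})&1&3&3&28&6\\
\hline
16^o&(2^{14})&0&1&3&28&2\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
We may assume that $b\le r/2$. Put
\[
\varepsilon(r,b):=r-\frac1r-\frac{3b(r-b)}r\ \ge\ \frac r4-\frac1r\ \ge\ 0,
\]
and let $\varepsilon$ be the sum of these numbers over $\B(X)$. By \eqref{eq-RR}
and \eqref{eq-24} we have $A^3\ge\sigma-6$ and $c=24-3\sigma-\varepsilon$. So
Theorem~\ref{th-LL} gives
\begin{equation}\label{eq-78}
70\le10\sigma<78-3\varepsilon .
\end{equation}
Hence $\varepsilon<8/3$ and all indices are at most $11$. The pairs with
$\varepsilon(r,b)<8/3$ are $(2,1)$, for which $\varepsilon(r,b)=0$, and the following:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
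(r,b)&(3,1)&(4,1)&(5,1)&(5,2)&(7,2)&(7,3)&(8,3)&(9,4)\\
\hline
\varepsilon(r,b)&\frac23&\frac32&\frac{12}5&\frac65&\frac{18}7&\frac{12}7&\frac94&\frac{20}9\\
b(r-b)/r&\frac23&\frac34&\frac45&\frac65&\frac{10}7&\frac{12}7&\frac{15}8&\frac{20}9
\end{array}
\]
Therefore either $\B(X)$ has at most one point of index $>2$, or these points form
one of the collections
\[
(3^2),\quad(3,4),\quad(3,5),\quad(3,7),\quad(5^2),\quad(3^3),\quad(3^2,5).
\]
The points of index $>2$ determine $\varepsilon$, and they determine $\sigma$
modulo $\frac12\ZZ$. Now \eqref{eq-78} leaves only the nine baskets in the table.
The values of $h^0(A)$ and $A^3$ follow from \eqref{eq-RR} and Theorem~\ref{th-LL}.
\end{proof}

\begin{lemma}[{\cite[Proposition 2.9]{Pro}}]\label{lemma-torsion}
Let $\Xi\in\Cl(X)$ be an element of prime order $p$, and let
$\B^\Xi\subset\B(X)$ consist of the points where $\Xi$ is not Cartier. Then
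$p=2$, $3$, $5$ or $7$, and $\sum_{\B^\Xi}r=16$, $18$, $20$ or $21$, respectively.
\end{lemma}

The local class group at a point of index $r$ is cyclic of order $r$, generated by
$K_X$. So $\Xi$ is Cartier at every point whose index is prime to $p$.

\begin{corollary}\label{cor-primary}
In all cases of Lemma~\textup{\ref{lemma-table}} the torsion subgroup of $\Cl(X)$ is
killed by $2$, and $X$ is primary.
\end{corollary}

\begin{proof}
For odd $p$ the indices divisible by $p$ add up to at most $9$, so there is no
$p$-torsion. If $\Xi$ had order $4$, then $2\Xi$ would be Cartier outside a single
point of index $4$. The indices in the basket of this point add up to at most $6$,
which is again impossible.

Let $A\equiv qH$, where $H$ generates $\Cl(X)$ modulo torsion. Since $r_XH$ is
Cartier and the singularities are isolated, $r_XH^3=r_XA^3/q^3$ is an integer. By the
table $q=1$, except possibly for $q=2$ in cases $6^o$ and $12^o$. But then $K_X+2H$
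is an element of order $2$ which is not Cartier at twelve points of index~$2$. This
contradicts Lemma~\ref{lemma-torsion}.
\end{proof}

Next we compute two Euler characteristics.

\begin{lemma}\label{lemma-RR}
\textup{(i)} We have
\[
\chi(\FFF)-\chi(\Omega)=2h^0(A)-24+\sum_{\B(X)}r .
\]
\textup{(ii)} If $X$ has only cyclic quotient singularities, then
\[
\chi(\End\TTT)=2h^0(A)+3-3c+\sum_{\B(X)}\Bigl(\frac3r-1\Bigr).
\]
\end{lemma}

\begin{proof}
First let $X$ be any projective threefold with terminal cyclic quotient
singularities. At a point $P$ of type $\frac1r(1,-1,b)$ let $\OOO_j$ be the sheaf of
functions of weight $j$ on the index-one cover, so that $\OOO_X(A)\simeq\OOO_b$ near
$P$. Put $\delta_P(j):=\bar\jmath(r-\bar\jmath)/2r$, where $\bar\jmath$ is the residue
of $j$ modulo $r$. Let $\EEE$ be a sheaf which is locally free on $U$ and is a direct
sum of sheaves $\OOO_j$ near each $P$. Then
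\begin{equation}\label{eq-diff}
\chi(\EEE)-\chi(\EEE(-A))=2\chi(\OOO_X)\rk\EEE+A\cdot\ch_2(\EEE)
-\sum_P\sum_j\delta_P(j),
\end{equation}
where $j$ runs over the weights of $\EEE$ at $P$. Indeed, apply Kawasaki's
Riemann--Roch theorem \cite{Kawasaki}. Since
$(1-e^{-A})\operatorname{td}(X)=A+A\cdot c_2/12$, the global term is
$A\cdot\ch_2(\EEE)+c\rk\EEE/12$. The local terms are additive, and by
\cite[\S8, \S10]{Reid} the summand $\OOO_j$ contributes $(r^2-1)/12r-\delta_P(j)$.
It remains to use $c+\sum(r-1/r)=24\chi(\OOO_X)$.

The weights of $\FFF$ are $0$, $b-1$, $b+1$, and
\[
\delta_P(b-1)+\delta_P(b+1)=\frac{b(r-b)-1}{r}.
\]
So \eqref{eq-diff} and \eqref{eq-ch2} give
\begin{equation}\label{eq-local}
\chi(\FFF)-\chi(\Omega)-A^3+18\chi(\OOO_X)=\sum_{\B(X)}\Bigl(r-\frac{b(r-b)}r\Bigr).
\end{equation}

We claim that \eqref{eq-local} also holds in the presence of $A_{1,2}/4$ points. The
left hand side vanishes on a resolution. Comparing $X$ with a resolution by the Leray
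spectral sequence, we see that the left hand side is a sum of contributions which
depend only on the analytic germs of the singular points. The contribution of a
quotient point has just been computed. Consider the family
\[
\{x_1x_5+x_3^2+x_2^3+\lambda x_2x_4=0\}\subset\PP(1,2,3,4,5).
\]
For $\lambda\neq0$ the singularities are quotient points of indices $2$, $4$, $5$. For
$\lambda=0$ they are the same point of index $5$ and a point of type $A_{1,2}/4$. The
sheaves $\Omega$ and $\FFF$ vary in flat families. Indeed, locally they are
eigensheaves of the K\"ahler differentials of the index-one covers, and for isolated
three-dimensional hypersurface singularities these differentials are reflexive and
flat over the base (cf.\ \cite[\S2]{Sano1}). Thus the left hand side of
\eqref{eq-local} does not depend on $\lambda$. So a point of type $A_{1,2}/4$
contributes as much as its basket, as claimed. Now (i) follows from
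\eqref{eq-local} and \eqref{eq-RR}.

For (ii) take $\EEE=\End\TTT$. This sheaf is Cohen--Macaulay and self-dual, so
$\chi(\EEE(-A))=-\chi(\EEE)$. Further, $A\cdot\ch_2(\EEE)=2A^3-6c$, and the weights are
$0,0,0,\pm2,\pm(b-1),\pm(b+1)$. Since $\delta_P(2)=(r-2)/r$, we get from
\eqref{eq-diff}
\[
\chi(\End\TTT)=9+A^3-3c-\sigma(X)+\sum\Bigl(\frac3r-1\Bigr),
\]
and we conclude by \eqref{eq-RR}.
\end{proof}

We use three results of \cite{GKKP} on a projective klt variety. Reflexive forms
extend to a resolution (Theorem~1.4). If the variety is rationally connected, for
example Fano, it has no non-zero reflexive $p$-forms with $p>0$ (Theorem~5.1).
A $\QQ$-Cartier divisorial subsheaf of the sheaf of reflexive $p$-forms has Iitaka
dimension at most $p$ (Theorem~7.2).

\begin{corollary}\label{cor-chi}
$h^0(\FFF)+h^2(\FFF)\ge2h^0(A)-25+\sum_{\B(X)}r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma-RR} it suffices to show that $\chi(\Omega)\ge-1$. The space
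$H^3(\Omega)$ is dual to $\operatorname{Hom}(\Omega,\OOO_X(K_X))$, which is the space of
reflexive $2$-forms. So it is zero. Let $\pi\colon Y\to X$ be a resolution. Since
$\Omega=\pi_*\Omega^1_Y$, the space $H^1(\Omega)$ is the kernel of
$H^1(Y,\Omega_Y^1)\to H^0(R^1\pi_*\Omega^1_Y)$. Classes in this kernel are trivial on
all exceptional curves. But $H^1(Y,\Omega^1_Y)$ is spanned by $\pi^*A$ and the
exceptional divisors, and the latter are numerically independent over $X$. Hence
$h^1(\Omega)\le1$.
\end{proof}

\begin{lemma}\label{lemma-slopes}
Assume that $X$ is primary. Then
\begin{enumerate}
\item every non-zero subsheaf of $\Omega$ has degree $\le-1$;
\item every subsheaf of $\FFF$ of rank $k>0$ has degree $\le k-1$;
\item every subsheaf of $\TTT$ of rank $1$ or $2$ has degree $\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the determinant of a subsheaf of $\Omega$ of rank $p$. If $p=3$, then
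$\deg L\le\deg K_X=-1$. Let $p\le2$. Then $L$ is a subsheaf of the sheaf of reflexive
$p$-forms, so it is not ample. If $\deg L=0$, then $L$ is a torsion class. The
associated cover, which is \'etale in codimension two, is a terminal Fano threefold
with a non-zero reflexive $p$-form. This is impossible. The other two assertions
follow from the first by twisting and by duality.
\end{proof}

We need Bogomolov's inequality in the following form.

\begin{lemma}\label{lemma-Bogomolov}
Let $\GGG$ be a torsion free sheaf of rank $n$ on $X$. Let $\varphi$ be a concave
piecewise linear function on $[0,n]$ with $\varphi(0)=0$ and $\varphi(n)=\deg\GGG$.
Assume that $\deg\GGG'\le\varphi(\rk\GGG')$ for all saturated subsheaves
$\GGG'\subset\GGG$. Then
\[
2A\cdot\ch_2(\GGG)\le A^3\int_0^n\varphi'(x)^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $\GGG_i$ be the Harder--Narasimhan factors of $\GGG$. They remain semistable on a
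general member of $|mA|$ with $m$ large and divisible \cite{Flenner}. Bogomolov's
inequality on this smooth surface gives
$2A\cdot\ch_2(\GGG_i)\le A^3(\deg\GGG_i)^2/\rk\GGG_i$. Summing up, we get the
assertion with $\varphi$ replaced by the Harder--Narasimhan polygon $\psi$. The
function $\varphi-\psi$ is non-negative and vanishes at $0$ and $n$, and
$(\varphi+\psi)'$ is non-increasing. Integration by parts shows that
$\int(\varphi-\psi)'(\varphi+\psi)'\ge0$.
\end{proof}

Finally we consider sections of $\FFF$. On $U$ they are $1$-forms with values in the
line bundle $\OOO_U(A)$. For such a form $\omega$ the local expressions
$\omega\wedge d\omega$ glue to a section of $\OOO_X(K_X+2A)=\OOO_X(A)$. The form is
\emph{integrable} if this section is zero.

\begin{lemma}\label{lemma-pencil}
Assume that $X$ is primary.
\begin{enumerate}
\item A non-zero section of $\FFF$ does not vanish along a divisor.
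\item If $\omega_1,\omega_2\in H^0(\FFF)$ are linearly independent, then
$\omega_1\wedge\omega_2\ne0$. Its divisor of zeros $D$ is either zero or a prime
divisor of degree $1$.
\item If, moreover, all linear combinations of $\omega_1$ and $\omega_2$ are
integrable, then $D\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lemma-slopes} for $k=1$. If $\omega_2=f\omega_1$ for
a rational function $f$, it follows that $f$ has no zeros and no poles, so $f$ is
constant. Thus $\omega_1\wedge\omega_2\ne0$. The saturation of the subsheaf generated
by $\omega_1$ and $\omega_2$ has rank $2$ and determinant $\OOO_X(D)$. Hence
$\deg D\le1$, which proves the second assertion.

For the last one we follow \cite{Cerveau}. Trivialize $\OOO_U(A)$ near a point where
$\omega_1\wedge\omega_2\ne0$, and complete $\omega_1,\omega_2$ to a local basis of
$1$-forms by $\omega_3$. By integrability,
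\[
d\omega_1=(f_2\omega_2+f_3\omega_3)\wedge\omega_1,\qquad
d\omega_2=(f_1\omega_1+f_3'\omega_3)\wedge\omega_2
\]
for some regular functions $f_i$, $f_3'$. The integrability of $\omega_1+\omega_2$
means that $f_3=f_3'$. So $\theta:=\sum f_i\omega_i$ satisfies
\begin{equation}\label{eq-theta}
d\omega_1=\theta\wedge\omega_1,\qquad d\omega_2=\theta\wedge\omega_2,
\end{equation}
and these equations determine $\theta$. A change of trivialization replaces $\omega_i$
by $g\omega_i$ and $\theta$ by $\theta+dg/g$. Therefore $d-\theta$ is a holomorphic
connection on $\OOO_U(A)$ outside the zeros of $\omega_1\wedge\omega_2$. If $D=0$, a
general complete intersection curve $C\subset U$ misses these zeros. Then
$A\cdot C=0$, a contradiction.
\end{proof}

\section{Case $|-K_X|=\emptyset$}\label{section-empty}
In this section we exclude cases $1^o$--$8^o$. We bound the two terms on the left
hand side of Corollary~\ref{cor-chi} separately. The first bound does not use the
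assumption on $|-K_X|$.

\begin{proposition}\label{prop-h2}
Assume that $X$ is primary and $h^2(\FFF)\ge N$ for some integer $N\ge1$. Then
\[
c\ge\Bigl(\frac74-\frac1{2N}\Bigr)A^3 .
\]
\end{proposition}

\begin{proof}
By Serre duality $H^2(\FFF)^\vee\simeq\operatorname{Ext}^1(\FFF,\OOO_X(-A))$. Choose $N$
linearly independent classes in this space. They define an extension of reflexive
sheaves
\[
0\longrightarrow\CC^N\otimes\OOO_X(-A)\longrightarrow\GGG\longrightarrow\FFF
\longrightarrow0
\]
whose push-out to $(\CC^N/W)\otimes\OOO_X(-A)$ does not split for any proper subspace
$W\subset\CC^N$. We have $\rk\GGG=N+3$, $\deg\GGG=2-N$, and by \eqref{eq-ch2}
\[
2A\cdot\ch_2(\GGG)=(N+2)A^3-2c .
\]

Let $\varphi$ be the concave function whose graph is the broken line through
\[
(0,0),\qquad(2,1),\qquad(3,1),\qquad(N+3,\,2-N).
\]
We check that it satisfies the condition of Lemma~\ref{lemma-Bogomolov}. Let
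$\GGG'\subsetneq\GGG$ be a saturated subsheaf. Let $\GGG_0$ be its intersection with
$\CC^N\otimes\OOO_X(-A)$, let $\GGG_1$ be its image in $\FFF$, and let $j$ and $k$ be
the ranks of $\GGG_0$ and $\GGG_1$. Then $\deg\GGG_0\le-j$. All slopes of $\varphi$ are
greater than $-1$, so it suffices to prove that $\deg\GGG'\le\varphi(k)-j$.

For $k\le2$ this follows from Lemma~\ref{lemma-slopes}. Let $k=3$, so that $j<N$. If
the inequality fails, then $\deg\GGG_1=2$ and $\deg\GGG_0=-j$. The first equality
means that $\GGG_1=\FFF$ in codimension one. By the second, the Pl\"ucker coordinates
of $\GGG_0(A)\subset\CC^N\otimes\OOO_X$ are sections of a divisorial sheaf of degree
zero, so their ratios are constant. Hence $\GGG_0=W\otimes\OOO_X(-A)$ for a proper
subspace $W$. Then $\GGG'/\GGG_0$ splits the corresponding push-out in codimension
one, and so everywhere by reflexivity. This is a contradiction.

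Now Lemma~\ref{lemma-Bogomolov} gives
\[
(N+2)A^3-2c\le\Bigl(\frac12+\frac{(N-1)^2}{N}\Bigr)A^3 ,
\]
which is the required inequality.
\end{proof}

\begin{proposition}\label{prop-h0}
Assume that $X$ is primary, $|A|=\emptyset$, and $2D\sim2A$ for every effective
divisor $D$ of degree $1$. Then $h^0(\FFF)\le1$.
\end{proposition}

\begin{proof}
Since $H^0(A)=0$, all sections of $\FFF$ are integrable. Suppose that $\omega_1$ and
$\omega_2$ are linearly independent sections. By Lemma~\ref{lemma-pencil} the divisor
of $\omega_1\wedge\omega_2$ is a prime divisor $D$ of degree $1$. Let $s$ be a section of
$\OOO_X(D)$ which defines it. Since $2(D-A)\sim0$, the line bundle $\OOO_U(D-A)$ is
given in the analytic topology by transition functions $\pm1$. Below we use only such
trivializations of it. Together with trivializations of $\OOO_U(A)$ they give
trivializations of $\OOO_U(D)$.

The form $\theta$ of \eqref{eq-theta} has at most a simple pole along $D$. Indeed, near
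a general point of $D$ we have $\omega_1\ne0$, so $d\omega_1=\theta_0\wedge\omega_1$ with
$\theta_0$ regular. Then $\theta=\theta_0+h\omega_1$, where
\[
h\,\omega_1\wedge\omega_2=d\omega_2-\theta_0\wedge\omega_2 .
\]
So $sh$ is regular. Put
\[
\alpha:=s\theta-ds .
\]
A change of trivializations replaces $\theta$ by $\theta+dg/g$ and $s$ by $\pm gs$, and
therefore $\alpha$ by $\pm g\alpha$. Thus $\alpha\in H^0(\Omega(D))$.

We claim that $\alpha=0$. The $2$-form $\beta:=\omega_1\wedge\omega_2/s$ takes values
in $\OOO_U(2A-D)$. It is regular and does not vanish along any divisor. The product
$\alpha\wedge\beta$ is a section of $\OOO_X(K_X+2A)=\OOO_X(A)$, so it is zero. Hence at
the generic point $\alpha$ is a combination of $\omega_1$ and $\omega_2$, and
\[
\alpha\wedge\omega_i=g_i\beta,\qquad i=1,2,
\]
where $g_i$ is a rational section of $\OOO_X(2D-A)\simeq\OOO_X(A)$. It is regular
because $\beta$ has no divisorial zeros. So $g_1=g_2=0$, and the claim follows.

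Thus $\theta=ds/s$. By \eqref{eq-theta} the forms $\omega_i/s$, which take values in the
flat line bundle $\OOO_U(A-D)$, are closed. A closed form with a simple pole is
logarithmic and has locally constant residue. So the residues of the $\omega_i/s$ are
sections of a local system of rank one on the smooth part of $D\cap U$, which is
connected. Therefore some non-trivial linear combination of them vanishes. The same
combination of $\omega_1$ and $\omega_2$ vanishes along $D$. This contradicts
Lemma~\ref{lemma-pencil}.
\end{proof}

\begin{case}\textbf{Cases $1^o$--$8^o$.}
By Corollary~\ref{cor-primary} both propositions apply. In all these cases
$\sum r\ge29$, so $h^0(\FFF)+h^2(\FFF)\ge4$ by Corollary~\ref{cor-chi}.
Proposition~\ref{prop-h0} now gives $h^2(\FFF)\ge3$, and Proposition~\ref{prop-h2} gives
$c/A^3\ge19/12$. On the other hand, the values of $c/A^3$ in these cases are
\[
1,\quad\frac{11}7,\quad\frac35,\quad1,\quad\frac9{17},\quad\frac12,\quad1,\quad
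\frac{11}{31},
\]
and $11/7<19/12$. Hence these cases do not occur.
\end{case}

\section{Case $|-K_X|\ne\emptyset$}
It remains to exclude cases $9^o$--$15^o$. In these cases $X$ has only cyclic quotient
singularities (see \ref{reduction}), and it is primary by Corollary~\ref{cor-primary}.

\begin{proposition}\label{prop-End}
Assume that $X$ is primary, has only cyclic quotient singularities, and $c<\frac58A^3$.
Then $\chi(\End\TTT)\le1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma-slopes} the sheaf $\TTT$ is stable, so $h^0(\End\TTT)=1$. Assume
that $H^2(\End\TTT)\ne0$. Since $\End\TTT$ is Cohen--Macaulay, the dual space is
$H^1(X,(\End\TTT)(-A))$, and it injects into $H^1(U,(\End\TTT)(-A))$. We obtain a
reflexive sheaf $\GGG$ on $X$ with a non-split exact sequence on $U$
\[
0\longrightarrow\TTT(-A)\longrightarrow\GGG\longrightarrow\TTT\longrightarrow0 .
\]
Here $\rk\GGG=6$, $\deg\GGG=-1$, and $2A\cdot\ch_2(\GGG)=3A^3-4c$ by \eqref{eq-ch2}.

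Let $\GGG'\subset\GGG$ be a saturated subsheaf. By Lemma~\ref{lemma-slopes} its
intersection with $\TTT(-A)$ has degree at most $0$, $-1$, $-2$, $-2$ if it has rank
$0$, $1$, $2$, $3$, respectively. For its image in $\TTT$ the corresponding bounds are
$0$, $0$, $0$, $1$. If the intersection is zero and the image has degree $1$, the
sequence splits in codimension one, and hence on $U$. This is excluded. So
$\deg\GGG'\le0$ if $\rk\GGG'\le4$, and $\deg\GGG'\le-1$ if $\rk\GGG'=5$.

Apply Lemma~\ref{lemma-Bogomolov} to the broken line through $(0,0)$, $(4,0)$,
$(6,-1)$. We get $3A^3-4c\le\frac12A^3$, which contradicts our assumption. Thus
$H^2(\End\TTT)=0$.
\end{proof}

\begin{case}\textbf{Cases $9^o$--$14^o$.}
From Lemmas~\ref{lemma-table} and \ref{lemma-RR} we obtain
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\text{No.}&9^o&10^o&11^o&12^o&13^o&14^o\\
\hline
c/A^3&3/7&11/19&11/31&3/8&3/7&3/5\\
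\chi(\End\TTT)&8&6&8&7&7&5
\end{array}
\]
All the ratios are less than $5/8$. This contradicts Proposition~\ref{prop-End}.
\end{case}

\begin{case}\textbf{Case $15^o$.}
Here $c=A^3=3$, so $h^2(\FFF)=0$ by Proposition~\ref{prop-h2}. Then
$h^0(\FFF)\ge5$ by Corollary~\ref{cor-chi}. Fix a five-dimensional subspace
$V\subset H^0(\FFF)$. Since $h^0(A)=1$, the map $\omega\mapsto\omega\wedge d\omega$ is a
quadratic form on $V$. If its rank is at least $3$, let $Q\subset\PP(V)$ be the quadric
it defines. Otherwise let $Q$ be a hyperplane on which it vanishes. By
Lemma~\ref{lemma-pencil} every line $\ell\subset Q$ determines a prime divisor $D_\ell$
of degree $1$, namely the only one along which the forms in $\ell$ are proportional.

We claim that $D_\ell$ does not depend on $\ell$. Let $\Xi\ne0$ be a torsion class. It
has order $2$, and by Lemma~\ref{lemma-torsion} the associated double cover $X'$ has
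basket $(2^{12})$ and degree $6$. By \eqref{eq-RR} we have $h^0(-K_{X'})=3$, so
$\dim|A+\Xi|=1$. Thus the effective divisors of degree $1$ are parametrized by a
disjoint union of a point and finitely many lines. The map $\ell\mapsto D_\ell$ has
closed graph. So it is a morphism, and hence is constant, on any family of lines
parametrized by $\PP^2$ or $\PP^3$. If $Q$ is a smooth quadric, all its lines form a
$\PP^3$. Otherwise every line of $Q$ lies in a plane contained in $Q$, and any two such
planes are joined by a chain of planes in $Q$ in which consecutive members share a
line. The claim follows in both cases.

Put $D:=D_\ell$. Any two points of $Q$ are joined by a chain of lines, and no non-zero
form vanishes along $D$. Hence all the forms in $Q$ are proportional along $D$. Choose
linearly independent forms $\omega_1,\dots,\omega_4$ among them.

Suppose that $\omega_1\wedge\omega_2\wedge\omega_3=0$. Then
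$\omega_3=f_1\omega_1+f_2\omega_2$, where the $f_i$ are ratios of the products
$\omega_j\wedge\omega_k$. All these products have divisor $D$. So the $f_i$ are constant,
a contradiction. Thus $\omega_1\wedge\omega_2\wedge\omega_3\ne0$. Every triple product
of the $\omega_i$ is a section of $\OOO_X(2A)$ which vanishes to order at least $2$ along
$D$. So it is zero or has divisor $2D$. By Cramer's rule $\omega_4$ is a combination of
$\omega_1,\omega_2,\omega_3$ with constant coefficients. This is again a contradiction.
\end{case}

Therefore only case $16^o$ of Lemma~\ref{lemma-table} is possible, and
Theorem~\ref{th-main} is proved.

\section{Case $|-2K_X|=\emptyset$}
\begin{case}\textbf{Proof of Theorem~\ref{th-2K}.}
Assume that $|2A|=\emptyset$ and $A^3>1/6$. By \ref{reduction} and
\cite[Theorem 3.5]{CC} we may assume that $X$ is a $\QQ$-Fano threefold with only cyclic
quotient singularities, and that
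\[
\B(X)=(2^2,3^6,5),\qquad A^3=c=1/5 .
\]
Since $r_XA^3=6$ is cube free, $X$ is primary (see the proof of
Corollary~\ref{cor-primary}).

By Lemma~\ref{lemma-torsion} a non-zero torsion class $\Xi$ has order $3$ and is
non-Cartier exactly at the six points of index $3$. The associated triple cover $X'$
has basket $(2^6,5^3)$ and degree $3/5$. By \eqref{eq-RR} we have $h^0(-K_{X'})=0$, so
$|A+\Xi|=\emptyset$. Since also $|A|=\emptyset$, there are no effective divisors of
degree $1$ on $X$.

Now $h^0(\FFF)\le1$ by Proposition~\ref{prop-h0}, and $h^2(\FFF)=0$ by
Proposition~\ref{prop-h2}. But $\sum r=27$, so Corollary~\ref{cor-chi} gives
$h^0(\FFF)+h^2(\FFF)\ge2$. This contradiction proves the theorem.\qed
\end{case}

\begin{thebibliography}{GKKP11}

\bibitem[BK22]{BK}
G.~Brown and A.~Kasprzyk.
\newblock Kawamata boundedness for Fano threefolds and the Graded Ring Database.
\newblock arXiv:2201.07178, 2022.

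\bibitem[Cer02]{Cerveau}
D.~Cerveau.
\newblock Pinceaux lin\'eaires de feuilletages sur $\CC\PP(3)$ et conjecture de Brunella.
\newblock {\em Publ. Mat.}, 46:441--451, 2002.

\bibitem[CC08]{CC}
J.~A. Chen and M.~Chen.
\newblock An optimal boundedness on weak $\QQ$-Fano 3-folds.
\newblock {\em Adv. Math.}, 219:2086--2104, 2008.

\bibitem[CJ16]{CJ}
M.~Chen and C.~Jiang.
\newblock On the anti-canonical geometry of $\QQ$-Fano threefolds.
\newblock {\em J. Differential Geom.}, 104:59--109, 2016.

\bibitem[Fle84]{Flenner}
H.~Flenner.
\newblock Restrictions of semistable bundles on projective varieties.
\newblock {\em Comment. Math. Helv.}, 59:635--650, 1984.

\bibitem[GKKP11]{GKKP}
D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell.
\newblock Differential forms on log canonical spaces.
\newblock {\em Publ. Math. IH\'ES}, 114:87--169, 2011.

\bibitem[Kaw92]{Kawamata}
Y.~Kawamata.
\newblock Boundedness of $\QQ$-Fano threefolds.
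\newblock {\em Contemp. Math.}, 131, Part 3:439--445, 1992.

\bibitem[Kws79]{Kawasaki}
T.~Kawasaki.
\newblock The Riemann--Roch theorem for complex $V$-manifolds.
\newblock {\em Osaka J. Math.}, 16:151--159, 1979.

\bibitem[LL25]{LL}
H.~Liu and J.~Liu.
\newblock Kawamata--Miyaoka-type inequality for $\QQ$-Fano varieties with canonical
singularities II: Terminal $\QQ$-Fano threefolds.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 9, Article 12, 2025.

\bibitem[Loo84]{Looijenga}
E.~Looijenga.
\newblock {\em Isolated singular points on complete intersections}.
\newblock London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem[Pro10]{Pro}
Yu.~Prokhorov.
\newblock $\QQ$-Fano threefolds of large Fano index, I.
\newblock {\em Doc. Math.}, 15:843--872, 2010.

\bibitem[Rei87]{Reid}
M.~Reid.
\newblock Young person's guide to canonical singularities.
\newblock {\em Proc. Sympos. Pure Math.}, 46:345--414, 1987.

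\bibitem[Rdr88]{Reider}
I.~Reider.
\newblock Vector bundles of rank 2 and linear systems on algebraic surfaces.
\newblock {\em Ann. of Math.}, 127:309--316, 1988.

\bibitem[San16]{Sano1}
T.~Sano.
\newblock On deformations of $\QQ$-Fano 3-folds.
\newblock {\em J. Algebraic Geom.}, 25:141--176, 2016.

\bibitem[San17]{Sano2}
T.~Sano.
\newblock On deformations of $\QQ$-Fano threefolds II.
\newblock {\em J. Reine Angew. Math.}, 730:251--261, 2017.

\end{thebibliography}
\end{document}
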